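\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbF{\mathbb{F}}
\def\bbQ{\mathbb{Q}}
\def\bbZ{\mathbb{Z}}
\def\scrC{\mathscr{C}}
\def\scrH{\mathscr{H}}
\def\scrL{\mathscr{L}}
\def\scrO{\mathscr{O}}
\def\scrU{\mathscr{U}}
\def\frakg{\mathfrak{g}}
\def\bfF{\mathbf{F}}
\def\bfH{\mathbf{H}}
\def\kk{\mathrm{k}}
\def\rmP{\mathrm{P}}
\def\rmX{\mathrm{X}}
\def\Sp{\operatorname{Sp}}
\def\SO{\operatorname{SO}}
\def\GL{\operatorname{GL}}
\def\End{\operatorname{End}}
\def\Isom{\operatorname{Isom}}
\def\res{\operatorname{res}}
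\def\wt{\operatorname{wt}}
\def\op{\mathrm{op}}
\def\cl{\mathrm{cl}}
\def\lmod{\text{-}\mathrm{mod}}
\def\simto{\overset{\sim}\to}

\title[Central characters and categorical actions]
{Central characters and categorical actions\\
on unipotent representations of types B and C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dudas, Varagnolo and Vasserot proved that the unipotent representations of the
groups $\Sp_{2n}(q)$ and $\SO_{2n+1}(q)$ in non-defining characteristic
categorify an explicit sum of level 2 Fock spaces, and they matched the blocks
with the weight spaces. We give a short proof of this theorem. We show that the
natural transformation which splits Harish-Chandra induction is a difference of
two central elements, given by sums of transvections or of reflections. Its
eigenvalues then follow from a congruence with the trivial character. This
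replaces the Brauer trees and the theta correspondence of the earlier proofs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $q$ be an odd prime power, and let $(G_n)_{n\geqslant0}$ be one of the two
towers of groups $\Sp_{2n}(q)$ and $\SO_{2n+1}(q)$. Let $R$ be a large enough
field, of characteristic zero or of characteristic $\ell\nmid q(q^2-1)$. The
unipotent $RG_n$-modules, for all $n$ together, form an abelian category
$\scrU_R$. Harish-Chandra induction and restriction between consecutive groups
give biadjoint endofunctors $F$ and $E$ of $\scrU_R$. Following the work of
Chuang and Rouquier on general linear groups \cite{CR}, Dudas, Varagnolo and
Vasserot defined endomorphisms $X$ of $F$ and $T$ of $F^2$. The main theorem of
\cite{DVV} says that
\begin{itemize}[leftmargin=8mm]
\item[(a)] $(E,F,X,T)$ defines a categorical representation of the Kac-Moody
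algebra of the quiver with vertices $\pm q^{\bbZ}\subset R^\times$ and arrows
$i\to qi$,
\item[(b)] the Grothendieck group of $\scrU_R$ is the sum of the Fock spaces
$$\bfF(Q_t),\qquad Q_t=\big((-q)^t,(-q)^{-1-t}\big),\qquad t\geqslant0,$$
and the unipotent characters give the standard basis,
\item[(c)] in characteristic $\ell$, once a derivation is added to the Lie
algebra, the weight spaces are the blocks (for each $t$ separately if $q$ has
odd order modulo $\ell$).
\end{itemize}
The applications to Harish-Chandra branching and to Brou\'e's conjecture in
\cite[\S6]{DVV} are deduced from this theorem. Our purpose is to give a simpler
proof of it, under the same hypotheses. The precise statements are Theorems
\ref{thm:hecke}, \ref{thm:char0}, \ref{thm:derived} and \ref{thm:full} below,
which cover Theorems 6.5, 6.7, 6.11, 6.12 and 6.18 of \cite{DVV}. We do not
discuss unitary groups, whose categorical action is recalled in \cite{DVV} from
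\cite{DVVu}.

\smallskip

The main difficulty is to find the eigenvalues of $X$ on $F(E_t)$, where $E_t$
is a cuspidal unipotent module. Lusztig's work gives their ratio, and a
normalization of the intertwining operators gives them up to a common sign. Two
methods have been used to find this sign. In \cite{DVV} one argues by induction
on $t$. One places $E_t$ in a block with cyclic defect groups and carries the
eigenvalues across the exceptional vertex of the Brauer tree, which is known by
\cite{FS90}. This method is also used in \cite{DVVu} and \cite{LLZ}. Li, Shan
and Zhang \cite{LSZ} use instead the theta correspondence, through results on
first occurrences and a formula of Ma, Qiu and Zou \cite{MQZ}. They obtain the
categorical action from a quantum Heisenberg category, along the lines of
\cite{BSW}. Their construction applies to all representations and needs no
block theory; see also \cite{HLS}.

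\smallskip

Our proof rests on the following identity. Let $Z_n$ be a suitably normalized
sum of transvections, or of reflections, in the centre of the group algebra of
$G_n$. A direct count shows that for any $RG_n$-module $M$ we have
$$X=Z_{n+1}-F(Z_n)\quad\text{on }F(M),$$
see Proposition \ref{prop:JM}. So an eigenvalue of $X$ is a difference of two
values of central characters, and modulo a prime it depends only on a pair of
blocks. On trivial modules it equals $q^n$. Now, for infinitely many primes, the
Harish-Chandra series of $E_t$ meets the principal blocks of two consecutive
groups in two explicit characters. They are labelled by a rectangle and by the
same rectangle with one more box. This determines the eigenvalues for each $t$
directly, without even knowing them up to sign. The identity also makes the
reduction modulo $\ell$ immediate. Finally, we get (c) by drawing a symbol as a
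single subset of $\pm q^\bbZ$. This replaces the computations with cores and
quotients in \cite[\S6.5]{DVV}.

\smallskip

The identity above is modelled on the Jucys-Murphy elements of the symmetric
groups \cite{J,Mu}, which are differences of class sums of transpositions. Once
a Heisenberg action has been constructed, as in \cite{LSZ}, the existence of
central elements with this property also follows from the bubble slide relations,
see \cite{BSW}. What we add is the direct formula and its use in a congruence.
The description of cohooks by an abacus is classical, see \cite{Ol,HK}.

\smallskip

We use three results on unipotent representations: Lusztig's parametrization,
the partition into blocks of Fong and Srinivasan, and the basic set theorem of
Geck and Hiss. All three are used in \cite{DVV} too. No result of \cite{DVV} or
of the later papers is needed.

\smallskip

Section \ref{sec:cat} fixes the notation for categorical representations and
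Fock spaces, and Section \ref{sec:unip} states the results that we quote. In
Section \ref{sec:datum} we prove the Hecke relations and the identity for $X$.
Sections \ref{sec:char0} and \ref{sec:charl} treat characteristic zero and
characteristic $\ell$.

\section{Categorical representations and Fock spaces}\label{sec:cat}

Throughout, $q$ is an odd prime power and $\ell$ is a prime with
$\ell\nmid q(q^2-1)$. In particular $\ell$ is odd. The orders of $q$ and $q^2$
modulo $\ell$ are written $f$ and $d$. Either $f=d$ is odd and $q^d\equiv1$, in
which case $\ell$ is called \emph{linear}, or $f=2d$ and $q^d\equiv-1$, in which
case $\ell$ is called \emph{unitary}. In both cases $f\geqslant3$.

\subsection{Kac-Moody algebras}

Let $I_\infty$ be the subgroup $\pm q^\bbZ$ of $\bbQ^\times$ and let $I_{2d}$ be
its image in $\bbF_\ell^\times$. We view them as quivers with arrows $i\to qi$.
Thus $I_{2d}$ is one cycle of length $f$ if $f$ is even, and two such cycles if
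$f$ is odd. Let $\frakg_\infty$ and $\frakg'_{2d}$ be the associated derived
Kac-Moody algebras, with Chevalley generators $e_i,f_i$ and simple coroots
$\alpha_i^\vee$. Their weight lattices $\rmP_\infty$ and $\rmP_{2d}$ have a basis
of fundamental weights $\Lambda_i$, and the simple roots in these lattices are
$\alpha_i^\cl=2\Lambda_i-\Lambda_{qi}-\Lambda_{q^{-1}i}$.

\subsection{Categorical representations}

Let $R$ be a field and $\scrC$ be a Hom-finite abelian $R$-category, with
complexified Grothendieck group $[\scrC]$. A \emph{representation datum} on
$\scrC$ consists of biadjoint endofunctors $E,F$, an invertible $X\in\End(F)$ and
$T\in\End(F^2)$ such that
\begin{equation}\label{eq:hecke}
\begin{gathered}
(T+1)\circ(T-q)=0,\qquad 1_FT\circ T1_F\circ1_FT=T1_F\circ1_FT\circ T1_F,\\
T\circ 1_FX\circ T=q\,X1_F.
\end{gathered}
\end{equation}
Then $X_k=1_{F^{m-k}}X1_{F^{k-1}}$ and $T_k=1_{F^{m-k-1}}T1_{F^{k-1}}$ satisfy
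the defining relations of the affine Hecke algebra $\bfH^q_{R,m}$, both in
$\End(F^m)$ and in its opposite. By adjunction $X$ also acts on $E$. We write
$F_i$ and $E_i$ for the generalized $i$-eigenspaces of $X$ on $F$ and $E$. They
are adjoint functors.

\begin{definition}[\cite{CR,R}]\label{def:cat}
Let $\frakg$ be a Kac-Moody algebra attached to a quiver $I\subset R^\times$ as
above, with simple roots $\alpha_i$. A \emph{$\frakg$-representation} on $\scrC$
is a representation datum and a decomposition $\scrC=\bigoplus\scrC_\omega$
indexed by the weights of $\frakg$, such that
\begin{itemize}[leftmargin=8mm]
\item[(a)] $F=\bigoplus_{i\in I}F_i$ and $E=\bigoplus_{i\in I}E_i$,
\item[(b)] the operators $[E_i]$, $[F_i]$ make $[\scrC]$ an integrable
$\frakg$-module with weight spaces $[\scrC_\omega]$,
\item[(c)] $E_i$ and $F_i$ map $\scrC_\omega$ to $\scrC_{\omega+\alpha_i}$ and
$\scrC_{\omega-\alpha_i}$ respectively.
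\end{itemize}
\end{definition}

All our objects have finite length. Then (c) follows from (b), because an object
whose class is in $[\scrC_\omega]$ has all its composition factors in
$\scrC_\omega$.

\smallskip

For $Q=(Q^1,Q^2)\in I^2$, let $\bfH^{Q;q}_{R,m}$ be the quotient of
$\bfH^q_{R,m}$ by the relation $(X_1-Q^1)(X_1-Q^2)=0$. It is the Iwahori-Hecke
algebra of type $B_m$ on the generators $X_1,T_1,\dots,T_{m-1}$. The
\emph{minimal categorical representation} is
$\scrL(\Lambda_Q)=\bigoplus_m\bfH^{Q;q}_{R,m}\lmod$. Here $F$ is induction, and
on the $m$th summand $X$ and $T$ are given by right multiplication by $X_{m+1}$
and $T_{m+1}$.

\subsection{Fock spaces}\label{sec:fock}

Let $I$ be $I_\infty$ or $I_{2d}$, and let $Q\in I^2$. A box of a bipartition
$\mu=(\mu^1,\mu^2)$ lying in row $x$ and column $y$ of $\mu^p$ has
\emph{residue} $q^{y-x}Q^p$. We write $\lambda\to\mu$ if $\mu$ is obtained from
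$\lambda$ by adding a box, and $\res(\mu-\lambda,Q)$ for the residue of this box.
The \emph{Fock space} $\bfF(Q)$ has a $\bbC$-basis $|\mu,Q\rangle$ indexed by the
bipartitions, and operators
\begin{equation}\label{eq:fock}
f_i|\lambda,Q\rangle=\sum_\mu|\mu,Q\rangle,\qquad
e_i|\mu,Q\rangle=\sum_\lambda|\lambda,Q\rangle,
\end{equation}
where both sums are over the $\lambda\to\mu$ with $\res(\mu-\lambda,Q)=i$. It is
an integrable module for $\frakg_\infty$ or $\frakg'_{2d}$, see \cite{JMMO}, and
we denote it accordingly by $\bfF(Q)_\infty$ or $\bfF(Q)_{2d}$. Put
$\Lambda_Q=\Lambda_{Q^1}+\Lambda_{Q^2}$, and let $n_i(\mu,Q)$ be the number of
boxes of $\mu$ of residue $i$. The weight of $|\mu,Q\rangle$ is
$\Lambda_Q-\sum_in_i(\mu,Q)\,\alpha_i^\cl$. Its value on $\alpha_i^\vee$ is the
number of addable boxes of residue $i$ minus the number of removable ones.

\section{Unipotent representations}\label{sec:unip}

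\subsection{Definitions}\label{sec:def}

In the symplectic case put $W_0=0$. In the orthogonal case let $W_0$ be $\bbF_q$
with the form $(x,y)=xy$. Let $W_{n+1}$ be the orthogonal sum of $W_n$ and of a
plane, alternating or symmetric, with a hyperbolic basis $u_{n+1},u'_{n+1}$. We
set $G_n=\Sp(W_n)$ or $\SO(W_n)$, so that $G_n\subset G_{n+1}$.

\smallskip

Let $R$ be a commutative ring in which $q(q-1)$ is invertible. The stabilizer in
$G_{n+1}$ of the line $L=\bbF_qu_{n+1}$ acts on $L^\perp/L=W_n$ through $G_n$.
Let $U_n$ be the kernel of this action. It has order $q^{2n+1}(q-1)$, and we put
$\mathbf e_n=|U_n|^{-1}\sum_{g\in U_n}g$. The formulas
$$F(M)=RG_{n+1}\mathbf e_n\otimes_{RG_n}M,\qquad E(M')=\mathbf e_nM'$$
define exact biadjoint endofunctors of $RG\lmod=\bigoplus_nRG_n\lmod$. We have
$$F^m(M)=RG_{n+m}\mathbf e\otimes_{RG_n}M,\qquad
\mathbf e=\mathbf e_{n+m-1}\cdots\mathbf e_n.$$
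This is the Harish-Chandra induction of $M$ from the Levi subgroup
$G_n\times\GL_1(q)^m$. If $w\in G_{n+m}$ centralizes $G_n$, right multiplication
by $\mathbf ew\mathbf e$ is an endomorphism $B_w$ of $F^m(M)$.

\smallskip

Let $s_n\in G_{n+1}$ exchange $u_{n+1}$ and $u'_{n+1}$ up to signs, and act on
$W_n$ by $1$ in the symplectic case and by $-1$ in the orthogonal case. Let
$\tau_n\in G_{n+2}$ exchange $(u_{n+1},u'_{n+1})$ with $(u_{n+2},u'_{n+2})$ and
act trivially on $W_n$. The relative Weyl group of $G_n\times\GL_1(q)^m$ has
type $B_m$, and $s_n,\tau_n,\dots,\tau_{n+m-2}$ represent its simple reflections.
The corresponding $B_w$ are the standard intertwining operators. As in
\cite[\S6.2]{DVV}, we define $X\in\End(F)$ and $T\in\End(F^2)$ on $RG_n\lmod$ by
\begin{equation}\label{eq:XT}
X=q^nB_{s_n},\qquad T=qB_{\tau_n}.
\end{equation}

\subsection{The unipotent modules over $K$}

Fix an $\ell$-modular system $(K,\scrO,\kk)$ with $\bbQ_\ell\subset K$ and
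$\overline\bbF_\ell\subset\kk$. The unipotent characters of $G_n$ take rational
values and are afforded by $KG_n$-modules \cite{L02}. These characters, and their
labels below, do not depend on $K$ or $\ell$. Let $\scrU_K\subset KG\lmod$ be the
category of sums of irreducible unipotent modules. It is stable under $E$ and
$F$. The next theorem is in \cite[\S\S5, 8]{L77} and \cite{HL}; see also
\cite[Ch.~10 and \S13.8]{Ca}.

\begin{theorem}[Lusztig, Howlett-Lehrer]\label{thm:L}
For each $t\geqslant0$ the group $G_r$ with $r=t(t+1)$ has a unique cuspidal
irreducible unipotent module $E_t$. Each irreducible unipotent module occurs in
$F^m(E_t)$ for exactly one pair $(t,m)$. The algebra
$\scrH_{t,m}=\End(F^m(E_t))^\op$ is the Iwahori-Hecke algebra of type $B_m$ on
generators $h_0,\dots,h_{m-1}$ with
$$(h_0-q^{2t+1})(h_0+1)=0,\qquad(h_k-q)(h_k+1)=0\quad(k\geqslant1).$$
These generators are non-zero multiples of
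$B_{s_r},B_{\tau_r},\dots,B_{\tau_{r+m-2}}$ respectively. \qed
\end{theorem}

Put $Q_t=((-q)^t,(-q)^{-1-t})$. Its entries are the eigenvalues of
$J_1=(-1)^tq^{-1-t}h_0$. Define $J_{k+1}=q^{-1}h_kJ_kh_k$. We need the following
consequence of the seminormal form.

\begin{proposition}[Hoefsmit \cite{Ho}, Ariki-Koike \cite{AK}]\label{prop:AK}
The algebra $\scrH_{t,m}$ is split semisimple. Its simple modules are the Specht
modules $S(\mu)$, for the bipartitions $\mu$ of $m$. The restriction of $S(\mu)$
to the subalgebra generated by $h_0,\dots,h_{m-2}$ is
$\bigoplus_{\lambda\to\mu}S(\lambda)$, and $J_m$ acts on the summand
$S(\lambda)$ by $\res(\mu-\lambda,Q_t)$. \qed
\end{proposition}

So the irreducible unipotent $KG_n$-modules are the modules
$$E_{t,\mu}=F^m(E_t)\otimes_{\scrH_{t,m}}S(\mu),\qquad m=|\mu|,\quad
n=t(t+1)+m.$$
The trivial module $\mathbf 1_n$ of $G_n$ is $E_{0,((n),\emptyset)}$.

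\subsection{Symbols and unipotent blocks}\label{sec:blocks}

The \emph{$\beta$-set} of \emph{charge} $s\in\bbZ$ of a partition $\lambda$ is
$\beta_s(\lambda)=\{\lambda_x+s+1-x\mid x\geqslant1\}$. A \emph{symbol} is an
unordered pair of $\beta$-sets, its \emph{rows}, up to a simultaneous shift. Its
\emph{defect} is the absolute value of the difference of the charges. The symbols
of odd defect are the
$$\Theta_t(\mu)=\{\beta_t(\mu^1),\beta_{-1-t}(\mu^2)\},\qquad t\geqslant0.$$
We call $\Theta_t(\mu)$ the symbol of $E_{t,\mu}$, and $t(t+1)+|\mu|$ its
\emph{rank}. To remove a \emph{$d$-hook} is to delete an entry $x$ from a row and
to insert $x-d$ in the same row, where it must be absent. To remove a
\emph{$d$-cohook} one inserts $x-d$ in the other row instead. Both operations
lower the rank by $d$. Repeating them as long as possible gives respectively the
\emph{$d$-core} and the \emph{$d$-cocore}.

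\begin{theorem}[Fong-Srinivasan \cite{FS89}, see also \cite{CE}]\label{thm:FS}
Two irreducible unipotent $KG_n$-modules are in the same $\ell$-block exactly
when their symbols have equal $d$-cores, if $\ell$ is linear, or equal
$d$-cocores, if $\ell$ is unitary. \qed
\end{theorem}

A block is \emph{unipotent} if it contains a unipotent character. Let
$\scrU_\kk\subset\kk G\lmod$ be the sum of the unipotent blocks.

\begin{theorem}[Geck-Hiss \cite{GH}, Geck \cite{G}]\label{thm:GH}
The decomposition map restricts to an isomorphism
$d_\scrU:[\scrU_K]\simto[\scrU_\kk]$. \qed
\end{theorem}

The functors $E$ and $F$ are exact and defined over $\scrO$, so they commute with
the decomposition map. Hence they preserve $[\scrU_\kk]$, and therefore
$\scrU_\kk$.

\section{The representation datum on $RG$-mod}\label{sec:datum}

\subsection{Isotropic flags}\label{sec:flags}

We first rewrite $F$, $X$ and $T$ without idempotents. In the orthogonal case we
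identify each isometry with its negative. As $\dim W_n$ is then odd, the isometry
group of $W_n$ becomes $G_n$. For an $RG_n$-module $M$ and a space $W$ isometric
to $W_n$, put
$$M(W)=R[\Isom(W_n,W)]\otimes_{RG_n}M.$$
An isometry $W\to W'$ induces a map $M(W)\to M(W')$, which we denote by the same
letter.

\smallskip

By Witt's theorem, $G_{n+1}/U_n$ is the set of pairs formed by an isotropic line
$L\subset W_{n+1}$ and an isometry $W_n\to L^\perp/L$. Therefore
\begin{equation}\label{eq:F}
F(M)=\bigoplus_LM(L^\perp/L),
\end{equation}
and $g\in G_{n+1}$ maps the summand $L$ to the summand $gL$ by the isometry that
it induces. By iteration, $F^m(M)$ is the sum of the $M(L_m^\perp/L_m)$ over the
totally isotropic flags $L_1\subset\dots\subset L_m$ of $W_{n+m}$ with
$\dim L_k=k$.

\smallskip

Call two isotropic lines $L,L'$ \emph{opposite} if they are not orthogonal. Then
$(L+L')^\perp$ maps isomorphically to both $L^\perp/L$ and $L'^\perp/L'$, which
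gives an isometry
$$\gamma_{L,L'}:L^\perp/L\to L'^\perp/L'.$$
For $L=\bbF_qu_{n+1}$ the element $s_n$ induces $\gamma_{L,s_nL}$. The group
$U_n$ is trivial on $L^\perp/L$, and it permutes transitively the $q^{2n+1}$
lines opposite to $L$. So \eqref{eq:XT} becomes
\begin{equation}\label{eq:X}
X=q^{-n-1}\sum_{L'\text{ opposite to }L}\gamma_{L,L'}
\qquad\text{on the summand $L$ of \eqref{eq:F},}
\end{equation}
first for this line, and then for all $L$ by equivariance. Likewise, let
$(L,\Pi)$ be the flag spanned by $u_{n+2},u_{n+1}$. Then $\tau_n$ is trivial on
$\Pi^\perp/\Pi$ and moves $L$ inside $\Pi$, and $U_{n+1}U_n$ permutes
transitively the $q$ lines $N\neq L$ of $\Pi$. So $T$ maps each summand $(L,\Pi)$
of $F^2(M)$ to the $q$ summands $(N,\Pi)$ with $N\neq L$, by the identity of
$M(\Pi^\perp/\Pi)$.

\begin{proposition}\label{prop:relations}
The endomorphisms $X$ and $T$ satisfy \eqref{eq:hecke}.
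\end{proposition}

\begin{proof}
The first two relations are Iwahori's relations for $\GL_2$ and $\GL_3$. Indeed,
for fixed $\Pi$ the operator $T+1$ is the square matrix of size $q+1$ with all
entries $1$. For fixed $L_3$, both sides of the braid relation send a complete
flag of $L_3$ to the sum of the flags of $L_3$ in general position with it.

\smallskip

The operator $q^{n+1}\,T\circ1_FX\circ T$ is a sum over the paths
$$(L,\Pi)\to(N,\Pi)\to(N,\Pi')\to(L',\Pi'),$$
where $L\neq N\neq L'$ and $\Pi/N$ is opposite to $\Pi'/N$. On such a path $L'$
is opposite to $L$. Conversely, each $L'$ opposite to $L$ occurs on exactly one
path, given by $N=\Pi\cap L'^\perp$ and $\Pi'=N+L'$. The isometry
$\Pi^\perp/\Pi\to\Pi'^\perp/\Pi'$ along this path is induced by the identity of
$(L+N+L')^\perp$. But $\gamma_{L,L'}$ sends $\Pi/L$ to $\Pi'/L'$ and induces the
same isometry. So the sum is $q^{n+2}X1_F$, by \eqref{eq:X} applied to $F(M)$.
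\end{proof}

\subsection{A central element}

Let $W$ be isometric to $W_n$. In the symplectic case put
$D(W)=W\times\bbF_q^\times$. In the orthogonal case let $D(W)$ be the set of
$(v,b)\in W\times\bbF_q^\times$ with $b\,(v,v)=-2$. Each $(v,b)\in D(W)$ gives an
isometry
$$g_{v,b}:x\mapsto x+b\,(x,v)\,v,$$
which is a transvection (possibly trivial) or a reflection. We set
$$Z_n=\frac1{q^n(q-1)^2}\sum_{(v,b)\in D(W_n)}g_{v,b}.$$
Since $hg_{v,b}h^{-1}=g_{hv,b}$, this element is central in $RG_n$. Let $Z$ be
the endomorphism of the identity functor of $RG\lmod$ defined by the $Z_n$.

\begin{proposition}\label{prop:JM}
We have $X=Z1_F-1_FZ$.
\end{proposition}

\begin{proof}
Let $M$ be an $RG_n$-module. We compute the action of $\sum g_{v,b}$, where
$(v,b)$ runs over $D(W_{n+1})$, on the summand $L=\bbF_qu$ of \eqref{eq:F}.

\smallskip

Suppose that $(u,v)=0$. Then $g_{v,b}$ fixes $L$ and induces $g_{\bar v,b}$ on
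$L^\perp/L$, where $\bar v$ is the class of $v$. The map
$(v,b)\mapsto(\bar v,b)$ is $q$-to-one onto $D(L^\perp/L)$. So these pairs
contribute $q^{n+1}(q-1)^2\,1_FZ$.

\smallskip

Suppose that $(u,v)\neq0$. Put $c=b\,(u,v)$ and $u'=g_{v,b}(u)=u+cv$. Then
$(u,u')=c\,(u,v)\neq0$, so $L'=\bbF_qu'$ is opposite to $L$. As $v\in L+L'$, the
isometry $g_{v,b}$ is trivial on $(L+L')^\perp$, hence it induces
$\gamma_{L,L'}$. Conversely, let $L'$ be opposite to $L$. Any non-zero $u'\in L'$
and $c\in\bbF_q^\times$ come from exactly one pair, namely
$$v=c^{-1}(u'-u),\qquad b=c^2/(u,u').$$
Note that $b\,(v,v)=-2$ in the orthogonal case. So each $L'$ occurs $(q-1)^2$
times, and by \eqref{eq:X} these pairs contribute $q^{n+1}(q-1)^2X$.
\end{proof}

For an irreducible unipotent $KG_n$-module $M$ with character $\chi$, let
$\zeta(M)=\chi(Z_n)/\chi(1)$ be the scalar by which $Z$ acts. It is a rational
number, independent of $\ell$. Since $Z_n$ is central in $\scrO G_n$, this number
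is $\ell$-integral, and its class modulo $\ell$ is the unique eigenvalue of $Z$
on the corresponding block of $\kk G_n$. In particular
\begin{equation}\label{eq:cong}
\zeta(M)\equiv\zeta(M')\bmod\ell\quad
\text{if $M$ and $M'$ are in the same $\ell$-block.}
\end{equation}

\begin{corollary}\label{cor:Fi}
Let $R=K$ or $\kk$, and let $M$ lie in a block of $\scrU_R$ on which $Z$ has the
eigenvalue $c$. For $i\in R$, the modules $F_i(M)$ and $E_i(M)$ are the
generalized eigenspaces of $Z$ on $F(M)$ and $E(M)$ for the eigenvalues $c+i$ and
$c-i$ respectively.
\end{corollary}

\begin{proof}
The endomorphisms $Z1_F$ and $1_FZ$ commute, so Proposition \ref{prop:JM} gives
the claim for $F_i$. The claim for $E_i$ follows by adjunction.
\end{proof}

\section{The $\frakg_\infty$-representation on $\scrU_K$}\label{sec:char0}

\subsection{The ramified Hecke algebra}

Fix $t\geqslant0$. We first compute the eigenvalues of $X$ in the series of $E_t$
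up to one unknown scalar.

\begin{lemma}\label{lem:a}
There is $a\in\bbQ^\times$ such that $T_k=h_k$ and $X_k=aJ_k$ in $\scrH_{t,m}$
for all $m$ and $k$. For each bipartition $\lambda$ we have
$F(E_{t,\lambda})=\bigoplus_{\lambda\to\mu}E_{t,\mu}$, and
\begin{equation}\label{eq:a}
\zeta(E_{t,\mu})-\zeta(E_{t,\lambda})=a\,\res(\mu-\lambda,Q_t)
\qquad\text{if }\lambda\to\mu.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:XT} and Theorem \ref{thm:L}, the operator $T_k$ is a non-zero
multiple of $h_k$. So it has two eigenvalues, which are $q$ and $-1$ by
Proposition \ref{prop:relations}. Comparing the sum of the two eigenvalues for
$T_k$ and for $h_k$ gives $T_k=h_k$. In the same way $X_1=aJ_1$ for some
$a\in K^\times$. The eigenvalues of $X_1=1_{F^{m-1}}X$ do not depend on
$m\geqslant1$, and those of $J_1$ have a non-zero sum, so $a$ does not depend on
$m$. Then $X_k=aJ_k$ by \eqref{eq:hecke}.

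\smallskip

It follows that the map $\scrH_{t,m}\to\scrH_{t,m+1}$ given by $F$ sends $h_k$ to
$h_k$. For any $\scrH_{t,m}$-module $N$ we have
\begin{equation}\label{eq:ind}
F\big(F^m(E_t)\otimes_{\scrH_{t,m}}N\big)=
F^{m+1}(E_t)\otimes_{\scrH_{t,m+1}}\big(\scrH_{t,m+1}\otimes_{\scrH_{t,m}}N\big),
\end{equation}
and $X$ acts by right multiplication by $X_{m+1}$ on $\scrH_{t,m+1}$. Take
$N=S(\lambda)$. Proposition \ref{prop:AK} and Frobenius reciprocity give the
decomposition of $F(E_{t,\lambda})$, and show that $X$ acts on the summand
$E_{t,\mu}$ by $a\res(\mu-\lambda,Q_t)$. Now \eqref{eq:a} is Proposition
\ref{prop:JM}, and it shows that $a$ is rational.
\end{proof}

\begin{theorem}\label{thm:hecke}
We have $a=1$. Hence, for each $m$, the operators $X_k$ and $T_k$ give an algebra
isomorphism $\bfH^{Q_t;q}_{K,m}\simto\scrH_{t,m}$.
\end{theorem}

\begin{proof}
By \eqref{eq:a} the rational number $a$ does not depend on $\ell$, so in this
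proof we may choose $\ell$. Let $d\geqslant t+2$ be a power of $2$. As
$q^d+1\equiv2$ modulo $4$, there is an odd prime $\ell$ dividing $q^d+1$. The
order of $q$ modulo $\ell$ divides $2d$ but not $d$, so it is $2d$. Thus $\ell$
is unitary, $q^2$ has order $d$, and $\ell>2d$.

\smallskip

Put $n=td$ and consider the bipartitions
$$\mu_0=\big(((d-t-1)^t),\emptyset\big)\ \to\
\mu_1=\big(((d-t-1)^t,1),\emptyset\big),$$
where $(d-t-1)^t$ stands for $t$ equal parts. The added box has residue
$q^{-t}(-q)^t=(-1)^t$. For $j=0,1$ the module $E_{t,\mu_j}$ is a
$KG_{n+j}$-module. Its symbol and that of $\mathbf1_{n+j}$ are
$$\big\{\{d-1,\dots,d-t\}\cup\{j\}\cup\bbZ_{<0}\,,\ \bbZ_{<-t}\big\}
\quad\text{and}\quad\big\{\{td+j\}\cup\bbZ_{<0}\,,\ \bbZ_{<0}\big\}.$$
Both become $\{\{j\}\cup\bbZ_{<0},\bbZ_{<0}\}$ after $t$ removals of $d$-cohooks.
In the first symbol, move each of $d-1,\dots,d-t$ once. In the second, move the
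largest entry $t$ times. By Theorem \ref{thm:FS}, the modules $E_{t,\mu_j}$ and
$\mathbf1_{n+j}$ are in the same $\ell$-block.

\smallskip

By \eqref{eq:X}, the operator $X$ acts on the trivial submodule of
$F(\mathbf1_n)$ by $q^{-n-1}q^{2n+1}=q^n$. So \eqref{eq:a}, \eqref{eq:cong} and
Proposition \ref{prop:JM} give
$$(-1)^ta=\zeta(E_{t,\mu_1})-\zeta(E_{t,\mu_0})\equiv
\zeta(\mathbf1_{n+1})-\zeta(\mathbf1_n)=q^{td}\equiv(-1)^t\bmod\ell.$$
Since $d$ is arbitrarily large, the numerator of $a-1$ has arbitrarily large
prime divisors. Hence $a=1$. Thus $X_1=(-1)^tq^{-1-t}h_0$ and $T_k=h_k$, and the
last claim follows from Theorem \ref{thm:L}.
\end{proof}

\subsection{The categorical representation}

Let $\scrU_{K,t}$ be the category of sums of the modules $E_{t,\mu}$, so that
$\scrU_K=\bigoplus_{t\geqslant0}\scrU_{K,t}$.

\begin{theorem}\label{thm:char0}
The tuple $(E,F,X,T)$ defines a $\frakg_\infty$-representation on $\scrU_{K,t}$,
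isomorphic to $\scrL(\Lambda_{Q_t})$. The map
$|\mu,Q_t\rangle\mapsto[E_{t,\mu}]$ is an isomorphism of $\frakg_\infty$-modules
$\bfF(Q_t)_\infty\simto[\scrU_{K,t}]$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:a}, Theorem \ref{thm:hecke} and adjunction, we have
\begin{equation}\label{eq:branch}
\begin{gathered}
F(E_{t,\lambda})=\bigoplus_{\lambda\to\mu}E_{t,\mu},\qquad
E(E_{t,\mu})=\bigoplus_{\lambda\to\mu}E_{t,\lambda},\\
\zeta(E_{t,\mu})-\zeta(E_{t,\lambda})=\res(\mu-\lambda,Q_t).
\end{gathered}
\end{equation}
By Corollary \ref{cor:Fi}, the eigenvalues of $X$ lie in $I_\infty$, so $X$ is
invertible, and $[E_i]$, $[F_i]$ act as in \eqref{eq:fock}. Sorting the simple
objects of the semisimple category $\scrU_{K,t}$ by their weights, we get a
$\frakg_\infty$-representation. By Theorem \ref{thm:hecke}, the functors
$F^m(E_t)\otimes_{\scrH_{t,m}}-$ give an equivalence
$\scrL(\Lambda_{Q_t})\to\scrU_{K,t}$. The isomorphism \eqref{eq:ind} makes it
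compatible with $F$, $X$ and $T$.
\end{proof}

\section{The $\frakg_{2d}$-representation on $\scrU_\kk$}\label{sec:charl}

From now on $\ell$ is again any prime which does not divide $q(q^2-1)$.

\subsection{Blocks and weights}

A symbol of odd defect has exactly two ordered representatives $(A,B)$ and
$(B,A)$ whose charges add up to $-1$. To $(A,B)$ we attach the set of
\emph{beads}
$$S=\{q^x\mid x\in A\}\sqcup\{-q^y\mid y\in B\}\subset I_\infty.$$
The \emph{parity} of $S$ is that of the charge of $A$. Exchanging the rows
replaces $S$ by $-S$, which has the other parity. For $\Theta_t(\mu)$ the even
one of these two sets is
$$S_{t,\mu}=\{(-1)^tq^x\mid x\in\beta_t(\mu^1)\}\sqcup
\{(-1)^{t+1}q^y\mid y\in\beta_{-1-t}(\mu^2)\}.$$
By the choice of $Q_t$, adding a box of residue $j\in I_\infty$ to $\mu$ amounts
to replacing a bead $j\in S_{t,\mu}$ by $qj\notin S_{t,\mu}$.

\begin{proposition}\label{prop:blocks}
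Two modules $E_{t,\mu}$ and $E_{t',\mu'}$ of the same group $G_n$ are in the same
$\ell$-block if and only if $|\mu,Q_t\rangle$ and $|\mu',Q_{t'}\rangle$ have the
same $\frakg'_{2d}$-weight and, when $f$ is odd, $t=t'$.
\end{proposition}

\begin{proof}
Put $S=S_{t,\mu}$ and $S'=S_{t',\mu'}$, with indicator functions $1_S$ and
$1_{S'}$. We call \emph{runners} the fibres of the reduction
$I_\infty\to I_{2d}$. For $i\in I_{2d}$ consider the finite sum
$$m_i=\sum_{j\mapsto i}\big(1_S(j)-1_{S'}(j)\big).$$
We show that each of the two conditions is equivalent to the vanishing of all the
$m_i$.

\smallskip

Let $\omega,\omega'$ be the two weights. Counting addable and removable boxes
gives $\langle\alpha_i^\vee,\omega\rangle=\sum_{j\mapsto i}(1_S(j)-1_S(qj))$, so
$\langle\alpha_i^\vee,\omega-\omega'\rangle=m_i-m_{qi}$. Thus $\omega=\omega'$ if
and only if $m_i$ is constant on each cycle of $I_{2d}$. The sum of all the $m_i$
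is zero, since the total charges agree. If $f$ is odd, their sum over the cycle
$q^\bbZ$ is the difference between the even member of $\{t,-1-t\}$ and that of
$\{t',-1-t'\}$. It is zero exactly when $t=t'$. This settles the condition on
weights.

\smallskip

Let $\epsilon=\pm1$ be congruent to $q^d$ modulo $\ell$. The runners are the
cosets of the subgroup generated by $\epsilon q^d$. To \emph{slide} a bead $j$ is
to move it to the position $\epsilon q^{-d}j$ of its runner, if that position is
empty. This is the removal of a $d$-hook if $\epsilon=1$, and of a $d$-cohook if
$\epsilon=-1$. Let $S_\circ$ and $S'_\circ$ be obtained from $S$ and $S'$ by
sliding beads as long as possible. Then $S_\circ=S'_\circ$ if and only if all the
$m_i$ vanish. By Theorem \ref{thm:FS}, the two modules are in the same block if
and only if $S_\circ=\pm S'_\circ$. In that case $S_\circ$ and $S'_\circ$ are
reached by the same number of slides, because each slide lowers the rank by $d$.
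Every slide preserves the parity if $\epsilon=1$, and every slide changes it if
$\epsilon=-1$. So $S_\circ$ and $S'_\circ$ have the same parity, and the sign
must be $+$.
\end{proof}

\subsection{The $\frakg'_{2d}$-representation on $\scrU_\kk$}

\begin{theorem}\label{thm:derived}
The tuple $(E,F,X,T)$ defines a $\frakg'_{2d}$-representation on $\scrU_\kk$. The
map $|\mu,Q_t\rangle\mapsto d_\scrU([E_{t,\mu}])$ is an isomorphism of
$\frakg'_{2d}$-modules
$$\bigoplus_{t\geqslant0}\bfF(Q_t)_{2d}\simto[\scrU_\kk].$$
The map $d_\scrU$ intertwines $\sum_{j\mapsto i}e_j$ and $\sum_{j\mapsto i}f_j$
with $e_i$ and $f_i$. The classes of the simple modules are weight vectors.
\end{theorem}

\begin{proof}
The displayed map is bijective by Theorem \ref{thm:GH}. The decomposition map
commutes with $E$ and $F$, and the eigenvalue of $Z$ on a reduction of
$E_{t,\mu}$ is the class of $\zeta(E_{t,\mu})$. So \eqref{eq:branch} and
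Corollary \ref{cor:Fi} show that, for all $i\in\kk$, the operators $[E_i]$ and
$[F_i]$ act on the basis $d_\scrU([E_{t,\mu}])$ by \eqref{eq:fock}, with residues
taken modulo $\ell$. In particular the exact functors $E_i$ and $F_i$ vanish for
$i\notin I_{2d}$, and $X$ is invertible. The claims on Fock spaces and on
$d_\scrU$ follow too.

\smallskip

By Theorem \ref{thm:GH}, the Grothendieck group of a block of $\scrU_\kk$ is
spanned by the reductions of its unipotent characters. They all have the same
weight by Proposition \ref{prop:blocks}, so the classes of the simple modules are
weight vectors. Let $\scrU_{\kk,\omega}$ be the sum of the blocks of weight
$\omega$. Then $[\scrU_{\kk,\omega}]$ is the $\omega$-weight space of
$[\scrU_\kk]$, and Definition \ref{def:cat} is satisfied.
\end{proof}

\subsection{The $\frakg_{2d}$-representation on $\scrU_\kk$}

It remains to add a derivation. We keep the normalizations of \cite[\S6.5]{DVV}.
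The \emph{affine vertices} of $I_{2d}$ are $1$ and $-1$ if $f$ is odd, and only
$1$ if $f$ is even. Set $\rmX_{2d}=\rmP_{2d}\oplus\bbZ\delta$ if $f$ is odd, and
$\rmX_{2d}=\rmP_{2d}\oplus\bbZ\delta/2$ if $f$ is even. Put
$\alpha_i=\alpha_i^\cl+\delta$ if $i$ is affine, and $\alpha_i=\alpha_i^\cl$
otherwise. These are the weights and the simple roots of
$\frakg_{2d}=\frakg'_{2d}\oplus\bbC\partial$, where
$\langle\partial,\Lambda_i\rangle=0$ and $\langle\partial,\delta\rangle=1$. Any
lift $\widehat\Lambda_t\in\rmX_{2d}$ of $\Lambda_{Q_t}$ makes $\bfF(Q_t)_{2d}$ a
$\frakg_{2d}$-module, in which $|\mu,Q_t\rangle$ has the weight
$$\wt(\Theta_t(\mu))=\widehat\Lambda_t-\sum_in_i(\mu,Q_t)\,\alpha_i.$$

We will see that the new coordinate only records the rank of the group. Define a
linear form $\nu$ on $\bbQ\otimes\rmX_{2d}$ by
$$\nu(\delta)=-f,\qquad\nu(\Lambda_{q^ki})=k(k-f)/2\quad
\text{for $i$ affine and }0\leqslant k\leqslant f.$$
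Then $\nu(\alpha_i)=-1$ for all $i$. Indeed, the second difference of $k(k-f)/2$
is $1$, and at an affine vertex we get $(f-1)-f$. Since $\nu(\delta)\neq0$, a
weight is determined by its class modulo $\bbQ\delta$ and its image under $\nu$.

\smallskip

If $f$ is odd, we allow any lifts $\widehat\Lambda_t$, for instance those of
\cite{DVV}. Suppose that $f$ is even. Let $\sigma$ be the linear map which
preserves $\nu$ and $\delta$, and sends $\Lambda_i$ to $\Lambda_{-i}$ modulo
$\bbQ\delta$. Explicitly,
\begin{equation}\label{eq:sigma}
\sigma(\Lambda_{\pm q^k})=\Lambda_{\mp q^k}\pm(2k-d)\,\delta/4\qquad
(0\leqslant k\leqslant d).
\end{equation}
It is an involution and $\sigma(\alpha_i)=\alpha_{-i}$. It is the only involution
which lifts the symmetry $i\mapsto-i$ in this way. For if $\sigma'$ is another
one, then $\nu\sigma'-\nu$ vanishes on the $\alpha_i$ and on
$\Lambda_1+\sigma'\Lambda_1$, hence everywhere. The weights of \cite{DVV} are
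given by
$$\widehat\Lambda_t=\sigma^t\Big(\Lambda_{q^t}+\Lambda_{q^{d-1-t}}-
\big(\Delta(t)+\Delta(d-1-t)+t/2\big)\delta\Big).$$
Here $\Delta(s)$ is the integer $\big(s(s-f)-\bar s(\bar s-f)\big)/(2f)$, where
$\bar s\in[0,f-1]$ is congruent to $s$ modulo $f$.

\begin{lemma}\label{lem:nu}
If $f$ is even, then $\widehat\Lambda_t$ is a lift of $\Lambda_{Q_t}$ to
$\rmX_{2d}$, and $\nu(\widehat\Lambda_t)=t(t+1)+(1-d^2)/2$.
\end{lemma}

\begin{proof}
We have $Q_t\equiv(-1)^t(q^t,q^{d-1-t})$ modulo $\ell$. The coefficients of
$\delta$ in \eqref{eq:sigma} all lie in $d/4+\frac12\bbZ$, so a sum of two of
them lies in $\frac12\bbZ$. This proves the first claim. Next, we have
$\nu(\Lambda_{q^s}-\Delta(s)\delta)=s(s-2d)/2$ for all $s\in\bbZ$. Hence
\[
\nu(\widehat\Lambda_t)=\frac{t(t-2d)}2+\frac{(t+1)^2-d^2}2+dt
=t(t+1)+\frac{1-d^2}2.\qedhere
\]
\end{proof}

If $f$ is odd, let $\scrU_{\kk,t}$ be the sum of the blocks which contain some
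$E_{t,\mu}$. By Proposition \ref{prop:blocks} we then have
$\scrU_\kk=\bigoplus_{t\geqslant0}\scrU_{\kk,t}$.

\begin{theorem}\label{thm:full}
The representation in Theorem \ref{thm:derived} extends to a
$\frakg_{2d}$-representation on $\scrU_\kk$, in which $d_\scrU([E_{t,\mu}])$ has
the weight $\wt(\Theta_t(\mu))\in\rmX_{2d}$. The classes of the simple modules
are weight vectors.
\begin{itemize}[leftmargin=8mm]
\item[$\mathrm{(a)}$] If $f$ is odd, then $\scrU_{\kk,t}$ categorifies
$\bfF(Q_t)_{2d}$. Two simple modules of $\scrU_{\kk,t}$ have the same weight
exactly when they are in the same block.
\item[$\mathrm{(b)}$] If $f$ is even, two simple modules of $\scrU_\kk$ have the
same weight exactly when they are in the same block.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\nu(\wt(\Theta_t(\mu)))=\nu(\widehat\Lambda_t)+|\mu|$. This differs from
the rank of $\Theta_t(\mu)$ by a constant which depends only on $t$. By Lemma
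\ref{lem:nu}, the constant does not depend on $t$ if $f$ is even. Now take
$E_{t,\mu}$ and $E_{t',\mu'}$, with $t=t'$ if $f$ is odd. We deduce that their
weights in $\rmX_{2d}$ agree if and only if they are modules of the same group
and have the same $\frakg'_{2d}$-weight. By Proposition \ref{prop:blocks}, this
means that they are in the same block. So each block has a single weight in
$\rmX_{2d}$. Grouping the blocks by weight, as in the proof of Theorem
\ref{thm:derived}, gives the $\frakg_{2d}$-representation and all the other
claims.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S. Ariki, K. Koike, A Hecke algebra of
$(\bbZ/r\bbZ)\wr\mathfrak S_n$ and construction of its irreducible
representations, Adv. Math. 106 (1994), 216--243.

\bibitem{BSW} J. Brundan, A. Savage, B. Webster, Heisenberg and Kac-Moody
categorification, Selecta Math. 26 (2020), article 74.

\bibitem{CE} M. Cabanes, M. Enguehard, On unipotent blocks and their ordinary
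characters, Invent. Math. 117 (1994), 149--164.

\bibitem{Ca} R. W. Carter, Finite groups of Lie type: conjugacy classes and
complex characters, Wiley, 1985.

\bibitem{CR} J. Chuang, R. Rouquier, Derived equivalences for symmetric groups
and $\mathfrak{sl}_2$-categorification, Ann. of Math. 167 (2008), 245--298.

\bibitem{DVVu} O. Dudas, M. Varagnolo, E. Vasserot, Categorical actions on
unipotent representations I. Finite unitary groups, arXiv:1509.03269.

\bibitem{DVV} O. Dudas, M. Varagnolo, E. Vasserot, Categorical actions on
unipotent representations of finite classical groups, arXiv:1603.00742.

\bibitem{FS89} P. Fong, B. Srinivasan, The blocks of finite classical groups,
J. Reine Angew. Math. 396 (1989), 122--191.

\bibitem{FS90} P. Fong, B. Srinivasan, Brauer trees in classical groups,
J. Algebra 131 (1990), 179--225.

\bibitem{G} M. Geck, Basic sets of Brauer characters of finite groups of Lie type
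II, J. London Math. Soc. 47 (1993), 255--268.

\bibitem{GH} M. Geck, G. Hiss, Basic sets of Brauer characters of finite groups
of Lie type, J. Reine Angew. Math. 418 (1991), 173--188.

\bibitem{HK} G. Hiss, R. Kessar, Scopes reduction and Morita equivalence classes
of blocks in finite classical groups, J. Algebra 230 (2000), 378--423.

\bibitem{Ho} P. N. Hoefsmit, Representations of Hecke algebras of finite groups
with BN-pairs of classical type, Ph.D. thesis, University of British Columbia,
1974.

\bibitem{HL} R. B. Howlett, G. I. Lehrer, Induced cuspidal representations and
generalised Hecke rings, Invent. Math. 58 (1980), 37--64.

\bibitem{HLS} X. Huang, P. Li, Y. Shen, Big categorification on towers of
classical groups and wreath product groups, arXiv:2608.17709.

\bibitem{JMMO} M. Jimbo, K. C. Misra, T. Miwa, M. Okado, Combinatorics of
representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$, Comm. Math. Phys.
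136 (1991), 543--566.

\bibitem{J} A.-A. A. Jucys, Symmetric polynomials and the center of the symmetric
group ring, Rep. Math. Phys. 5 (1974), 107--112.

\bibitem{LLZ} P. Li, Y. Liu, J. Zhang, Categorical actions and derived
equivalences for finite odd-dimensional orthogonal groups, arXiv:2111.03698.

\bibitem{LSZ} P. Li, P. Shan, J. Zhang, Categorical action for finite classical
groups and its applications: characteristic 0, arXiv:2311.15229.

\bibitem{L77} G. Lusztig, Irreducible representations of finite classical groups,
Invent. Math. 43 (1977), 125--175.

\bibitem{L02} G. Lusztig, Rationality properties of unipotent representations,
J. Algebra 258 (2002), 1--22.

\bibitem{MQZ} J.-J. Ma, C. Qiu, J. Zou, Generic Hecke algebra and theta
correspondence over finite fields, arXiv:2208.00431.

\bibitem{Mu} G. E. Murphy, A new construction of Young's seminormal
representation of the symmetric groups, J. Algebra 69 (1981), 287--297.

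\bibitem{Ol} J. B. Olsson, Remarks on symbols, hooks and degrees of unipotent
characters, J. Combin. Theory Ser. A 42 (1986), 223--238.

\bibitem{R} R. Rouquier, 2-Kac-Moody algebras, arXiv:0812.5023.

\end{thebibliography}

\end{document}
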